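# Linear homogeneous submatrices: a proof of the Korándi–Pach–Tomon conjecture, and a counterexample for tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a 0/1 matrix that avoids a fixed acyclic submatrix and has a positive proportion of zeros contains an all-zero submatrix of linear size. This settles three conjectures of Korándi, Pach and Tomon. The best previous general bound, due to Scott, Seymour and Spirkl, was $n^{1-o(1)}$. We also disprove the corresponding conjecture of Chudnovsky, Scott, Seymour and Spirkl for tournaments: a tournament whose backedges form a forest need not have the strong Erdős–Hajnal property.

## 1. Introduction

All matrices have entries 0 and 1. A matrix is *$P$-free* if $P$ cannot be obtained from it by deleting rows and columns. Thus the orders of the rows and columns matter, and both zeros and ones must match. We call $P$ *acyclic* if it is the biadjacency matrix of a forest. The complement $P^c$ exchanges zeros and ones. A matrix is *homogeneous* if all its entries are equal.

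Korándi, Pach and Tomon [7, Conjecture 2.4] conjectured the following. For every acyclic $P$ and $\varepsilon>0$ there is $\delta>0$ such that every $P$-free $n\times n$ matrix with at least $\varepsilon n^2$ zeros has an all-zero $\delta n\times\delta n$ submatrix. They also conjectured two consequences: a homogeneous submatrix of linear size is forced

- by excluding both $P$ and $P^c$, when $P$ is acyclic [7, Conjecture 2.5];
- by excluding $P$ alone, when both $P$ and $P^c$ are acyclic [7, Conjecture 1.5].

**Previous results.** Linear bounds were proved in [7] for special patterns, including the inhomogeneous $2\times2$ matrices and, with $P^c$ also excluded, matrices with at most one 1 in each column. Scott, Seymour and Spirkl proved the unordered analogue [11]. For the ordered problem they obtained the bound
$$n\exp\big(-O((\log n)^{1-1/r})\big),$$
where $r$ is the radius of a tree containing $P$ [13]. They also found a submatrix that is either $\Omega(n)\times n^{1-o(1)}$ or $n^{1-o(1)}\times\Omega(n)$. They noted that some $3\times 3$ cases remained open, guessed that Conjecture 2.5 is false, and asked whether $n/\operatorname{polylog} n$ might hold.

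We prove all three conjectures, for rectangular matrices and with polynomial dependence on $\varepsilon$.

**Theorem 1.** For every acyclic matrix $P$ there are $c,d>0$ with the following property. For $0<\varepsilon\le 1/2$, every $P$-free $m\times n$ matrix with at least $\varepsilon mn$ zeros has an all-zero submatrix with at least $c\varepsilon^d m$ rows and at least $c\varepsilon n$ columns.

**Corollary 2.** For a finite family $\mathcal P$ of matrices, the following are equivalent.

1. There is $c>0$ such that every $m\times n$ matrix avoiding all members of $\mathcal P$ has a homogeneous submatrix with at least $cm$ rows and $cn$ columns.
2. $\mathcal P$ contains an acyclic matrix and the complement of an acyclic matrix.

To deduce 1 from 2, apply Theorem 1 with $\varepsilon=1/2$ to the matrix or its complement. The converse is the standard observation that there are bipartite graphs of arbitrarily large girth without homogeneous submatrices of linear size [13, Section 1].

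A tournament $S$ has the *strong Erdős–Hajnal property* if, for some $c>0$, every $S$-free tournament on $n>1$ vertices has disjoint sets $U,V$ of size at least $cn$ with all arcs between them directed from $U$ to $V$. Given an ordering of a tournament, its *backedges* are the pairs directed from the later vertex to the earlier one.

Chudnovsky, Scott, Seymour and Spirkl proved that a tournament with this property has an ordering whose backedges form a forest. They conjectured the converse [3, Conjecture 1.5]. Special cases are proved in [1, 3, 15], and all such tournaments have the ordinary Erdős–Hajnal property [8]. We show that the conjecture is false.

**Theorem 3.** There is a tournament that has an ordering whose backedges form a forest, but does not have the strong Erdős–Hajnal property.

**Method.** Both proofs build on the paper of Pach and Tomon on ordered paths [9]. Their embedding lemma, which originates in [14], sorts vertices by degree and samples at the appropriate rate. It produces sets $X_i,Z_i$ such that every vertex of $Z_i$ has a neighbour in $X_i$ and none in the other $X_j$. Adapting the terminology of [2], we call this a *comb*.

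The number of degree scales grows with the size of the matrix, which is an obstacle to linear bounds. We remove this dependence. Let $\theta$ be the worst relative size of a largest all-zero submatrix, taken over all submatrices of density at most $1/2$. We group rows into $\theta^{-O(1)}$ pieces with small neighbourhoods, and apply the Pach–Tomon sampling to the pieces. This gives combs at a loss of only $\theta^\gamma$, for any fixed $\gamma>0$. If $\theta$ is small, we can then embed the forbidden tree one leaf at a time, as in [12, 13], inside the worst submatrix. Hence $\theta$ is bounded below.

Theorem 3 uses the construction with doubling radii from [9, Section 5], a relative of Fox's construction [4].

## 2. Preliminaries

We regard a matrix as a bipartite graph between its rows and columns. For a set $X$ of rows, $N(X)$ is the set of columns with a neighbour in $X$. Two sets are *anticomplete* if no edge joins them.

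Let $X$ and $Z$ be nonempty sets of rows and columns. An *$(\alpha,\beta)$-hole* in $(X,Z)$ is an anticomplete pair $X'\subseteq X$, $Z'\subseteq Z$ with $|X'|\ge\alpha|X|$ and $|Z'|\ge\beta|Z|$.

Every acyclic matrix is a submatrix of a tree with no two equal rows and no two equal columns. To see this, extend the forest to a tree using new vertices, and then attach a new leaf to every vertex. So it suffices to prove Theorem 1 for such a tree $T$. Fix $T$, with $t$ vertices.

**Throughout Sections 2–5, all rows and columns belong to a $T$-free matrix.** Constants may depend on $T$, and are chosen to work for its transpose as well. "For small $\theta$" means for $\theta$ below a positive constant depending only on $T$ and the other fixed parameters.

We first fix an $h\times h$ matrix $H$ that contains $T$ however its rows and columns are reordered (compare [10]). A random matrix has this property when $h$ is a large multiple of $t$. Indeed, splitting each reordering into $t\times t$ blocks bounds the failure probability by
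$$(h!)^2\big(1-2^{-t^2}\big)^{(h/t)^2}<1.$$

Put $\kappa=1/(th)$. Call a pair $(X,Z)$ of nonempty sets *linked* if it has no $(\kappa,\kappa)$-hole.

**Lemma 4.** There are no nonempty row sets $X_1,\dots,X_h$ and nonempty column sets $Z_1,\dots,Z_h$, disjoint or not, such that $(X_i,Z_j)$ is anticomplete when $H_{ij}=0$ and linked when $H_{ij}=1$.

*Proof.* Suppose such sets exist. For $0\le a\le h$, let $q_i(a)$ be the first element $x\in X_i$ such that at least $a|X_i|/h$ elements of $X_i$ are at most $x$. For $a=1,\dots,h$ in turn, choose an unused index $i$ minimizing $q_i(a)$, and put
$$X_i'=X_i\cap[q_i(a-1),q_i(a)].$$
Then $|X_i'|\ge |X_i|/h$. In the order chosen, the maximum of each set is at most the minimum of the next. Do the same for the columns.

The corresponding reordering of $H$ contains $T$. This assigns one of the new sets, $V_w$, to each vertex $w$ of $T$. Nonadjacent row–column pairs receive anticomplete sets. Adjacent pairs receive sets with no $(1/t,1/t)$-hole.

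Root $T$. Working upwards, let $V_w^*$ consist of the elements of $V_w$ that have a neighbour in $V_{w'}^*$ for every child $w'$ of $w$. By induction, $|V_w^*|\ge|V_w|/t$, because each of the at most $t-1$ children excludes fewer than $|V_w|/t$ elements.

Now choose representatives from the sets $V_w^*$, starting at the root, each adjacent to the representative of its parent. This map preserves all entries of $T$ and weakly preserves both orders. It is injective because $T$ has no equal rows or columns. So the matrix contains $T$, a contradiction. ∎

We use Haussler's packing theorem [6]: a family of subsets of an $n$-set with VC-dimension at most $h$, whose pairwise symmetric differences have size at least $\xi n$, has at most $e(h+1)(2e/\xi)^h$ members.

**Lemma 5.** There is a constant $d\ge1$ with the following property. Let $0<\varepsilon,\eta\le1/2$, and suppose $(A,B)$ has at least $\varepsilon|A||B|>0$ zeros. Then there are $X\subseteq A$ and $Z\subseteq B$ with
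$$|X|\ge(\varepsilon\eta)^d|A|,\qquad |Z|\ge\varepsilon|B|/4,$$
such that each row of $X$ has at most $\eta|Z|$ neighbours in $Z$, and each column of $Z$ has at most $\eta|X|$ neighbours in $X$.

*Proof.* Lemma 4, applied to singletons, shows that the row neighbourhoods have VC-dimension less than $h$. At least $\varepsilon|A|/2$ rows have at least $\varepsilon|B|/2$ zeros. Put $\xi=\varepsilon\eta/4$, and apply the packing theorem to a maximal $\xi|B|$-separated set of these rows. For a suitable $d$, one of them, $u$, is within Hamming distance $\xi|B|$ of every row in a set $X$ of size at least $(\varepsilon\eta)^d|A|$.

Let $Z_0$ be the set of non-neighbours of $u$ in $B$. Every row of $X$ has at most $\xi|B|\le\eta|Z_0|/2$ neighbours in $Z_0$. Hence at least half the columns of $Z_0$ have at most $\eta|X|$ neighbours in $X$. Let $Z$ consist of those columns. ∎

The next lemma will be used twice, once with $Q=H$ and once with an identity matrix.

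**Lemma 6.** Let $Q$ be a $q\times q$ matrix, and let $\rho=1/(4q^2)$, $0<\alpha\le1$ and $M\ge1$. Let $X$ be a nonempty row set and $\nu$ a probability measure on a column set $Z$. Suppose that:

1. for each nonempty $X'\subseteq X$, there are at most $M$ disjoint subsets of $Z$, called *cells*, of total measure at least $1-\rho$, each anticomplete to some $\alpha|X'|$ or more rows of $X'$;
2. for each $X'\subseteq X$ with $|X'|\ge\alpha^q|X|$, we are given $W(X')\subseteq Z$ of measure at most $\rho$.

Let $\Omega\subseteq Z^q$ satisfy $\nu^q(\Omega)\ge1/2$. Then there are $X_1,\dots,X_q\subseteq X$, each of size at least $\alpha^q|X|$, and $Z_1,\dots,Z_q\subseteq Z$ such that

- $X_i$ is anticomplete to $Z_j$ when $Q_{ij}=0$;
- $Z_j\cap W(X_i)=\emptyset$ when $Q_{ij}=1$;
- $\nu^q\big(\Omega\cap(Z_1\times\dots\times Z_q)\big)\ge M^{-q^2}/4$.

*Proof.* Fix the cells for every $X'$. Sample $v_1,\dots,v_q$ independently from $\nu$.

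For each $i$, construct $X_i$ as follows. Start with $X$, and process the indices $j$ with $Q_{ij}=0$ in increasing order. Among the cells of the current row set, find the one containing $v_j$, and keep only the rows anticomplete to that cell. Declare failure if there is no such cell. Once $X_i$ is constructed, also declare failure if $v_j\in W(X_i)$ for some $j$ with $Q_{ij}=1$.

Each test involving $v_j$ uses a row set determined by the other coordinates. So each pair $(i,j)$ causes failure with probability at most $\rho$. With probability at least $1/2-q^2\rho=1/4$, the tuple lies in $\Omega$ and there is no failure.

There are at most $M^{q^2}$ possible records of the cells used. Fix a record that accounts for measure at least $M^{-q^2}/4$ of these tuples. It determines every $X_i$. Let $Z_j$ be the set of $j$th coordinates of the successful tuples with this record. These sets have the required properties. ∎

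## 3. Widening a hole

The next lemma makes one side of a hole much larger, at a polynomial cost on the other side.

**Lemma 7.** For every $\gamma>0$ there is $C$ such that the following holds for small $\theta$. Let $X$ and $B$ be nonempty. Suppose that $(X',Z)$ has a $(\theta,\theta)$-hole whenever $\emptyset\ne X'\subseteq X$ and $Z\subseteq B$ with $|Z|\ge|B|/(4h^2)$. Then $(X,B)$ has a $(\theta^C,\theta^\gamma)$-hole.

*Proof.* Let $\nu$ be the uniform probability measure on $B$, and put $\rho=1/(4h^2)$. For $\lambda,s>0$, call a nonempty row set $U$ *$(\lambda,s)$-good* if there are disjoint subsets of $B$ of total measure at least $s$, each of measure at least $\lambda$ and each anticomplete to at least $\kappa|U|$ rows of $U$.

Taking the union of a maximal disjoint family of such subsets gives the following fact.

> $(*)$ If $U$ is not $(\lambda,s)$-good, there is $W(U)\subseteq B$ with $\nu(W(U))<s$ such that $(U,Z)$ is linked whenever $Z\subseteq B\setminus W(U)$ and $\nu(Z)\ge\lambda/\kappa$.

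**Step 1: a first good set.** Put $\lambda_0=\kappa(\rho\theta)^{h^2}/4$. We claim that some $U_0\subseteq X$ with $|U_0|\ge\theta^h|X|$ is $(\lambda_0,\rho)$-good.

For any nonempty $X'\subseteq X$, the hypothesis lets us remove cells of measure at least $\rho\theta$ from $B$ until less than $\rho$ remains, each cell being anticomplete to at least $\theta|X'|$ rows of $X'$. If the claim fails, apply Lemma 6 with $Q=H$, $\alpha=\theta$, $M=1/(\rho\theta)$, $\Omega=B^h$, and the sets $W$ given by $(*)$. Each resulting $Z_j$ has measure at least $\lambda_0/\kappa$. So $(X_i,Z_j)$ is linked whenever $H_{ij}=1$, contradicting Lemma 4.

**Step 2: enlarging the cells.** For a positive integer $L$, put
$$c_0=\frac{\kappa}{32h^2},\qquad R=\frac{\kappa L}{2},\qquad b=\frac14\Big(\frac\kappa2\Big)^{hL+1},\qquad M_0=\frac{4(hL)^2}{\kappa}.$$
Note that $c_0$ does not depend on $L$. We claim that if $U$ is $(\lambda,s)$-good, then one of the following holds:

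(a) $(U,B)$ has a $(\kappa,s/(2M_0))$-hole;

(b) some $U'\subseteq U$ with $|U'|\ge b|U|$ is $(R\lambda,c_0s)$-good.

Suppose both fail. Split the sets witnessing goodness into sets of exactly $\lceil\lambda|B|\rceil$ columns, discarding at most half of each. We obtain disjoint sets $Y_1,\dots,Y_M$ of a common measure $\lambda'\ge\lambda$, with $M\lambda'\ge s/2$. Each is anticomplete to at least $\kappa|U|$ rows of $U$. Since (a) fails, $M>M_0$.

Since (b) fails, we can fix $W(U')$ as in $(*)$, with parameters $(R\lambda,c_0s)$, for every $U'\subseteq U$ of size at least $b|U|$. For smaller $U'$, put $W(U')=\emptyset$.

We use dependent random choice (see [5]). For $u\in U$, let $I(u)$ be the set of indices $a$ such that $u$ is anticomplete to $Y_a$. The set $U^+$ of rows with $|I(u)|\ge\kappa M/2$ has size at least $\kappa|U|/2$. Choose $u\in U^+$ uniformly, and then choose $hL$ indices independently and uniformly from $I(u)$.

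Divide the sequence into $h$ groups of $L$ indices. Let $S_j$ be the union of the sets $Y_a$ indexed by the $j$th group. Let $X_i$ be the set of rows of $U$ anticomplete to every $S_j$ with $H_{ij}=0$. We bound three bad events.

*An index is repeated.* This has probability at most $(hL)^2/(\kappa M)\le1/4$.

*Fewer than $b|U|$ rows of $U$ are anticomplete to $S_1\cup\dots\cup S_h$.* Any particular sequence with this property has probability at most
$$\frac{b|U|}{|U^+|}\Big(\frac{2}{\kappa M}\Big)^{hL}.$$
Summing over at most $M^{hL}$ sequences gives at most $b(2/\kappa)^{hL+1}=1/4$.

*The sum $\sum_{H_{ij}=1}\nu(S_j\cap W(X_i))$ exceeds $L\lambda'/2$.* If $H_{ij}=1$, then $X_i$ is determined by the groups other than the $j$th. Condition on those groups and on $u$. Since the $Y_a$ are disjoint,
$$\mathbb E\,\nu(S_j\cap W(X_i))\le \frac{Lc_0s}{\kappa M/2}\le\frac{4c_0L\lambda'}{\kappa}.$$
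By Markov's inequality, this bad event has probability at most $8h^2c_0/\kappa=1/4$.

Choose an outcome avoiding all three events. Then every $X_i$ has size at least $b|U|$, and every set
$$Z_j=S_j\setminus\bigcup_{i:H_{ij}=1}W(X_i)$$
has measure at least $L\lambda'/2\ge R\lambda/\kappa$. By $(*)$, these sets contradict Lemma 4. This proves the claim.

**Step 3: iteration.** Choose $L$ so large that $R>1$ and
$$\frac{2h^2\ln(1/c_0)}{\ln R}\le\frac\gamma2.$$
Starting from $U_0$, apply Step 2 until (a) holds. After $r$ uses of (b), we have an $(R^r\lambda_0,c_0^r\rho)$-good set of size at least $b^r\theta^h|X|$. Goodness forces $R^r\lambda_0\le1$. Since $\lambda_0\ge\theta^{2h^2}$ for small $\theta$, the process stops with
$$r\le \frac{2h^2\ln(1/\theta)}{\ln R}.$$
Thus $c_0^r\ge\theta^{\gamma/2}$ and $b^r\ge\theta^{C'}$, where $C'=2h^2\ln(1/b)/\ln R$. Outcome (a) gives a
$$\big(\kappa\theta^{C'+h},\ \rho\theta^{\gamma/2}/(2M_0)\big)\text{-hole}$$
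in $(X,B)$. Take $C=C'+h+1$. ∎

## 4. Combs with a loss independent of the matrix size

Row sets $X_1,\dots,X_k$ and column sets $Z_1,\dots,Z_k$ form a *comb* if $Z_i\subseteq N(X_i)$ for all $i$, and $X_i$ is anticomplete to $Z_j$ for all $i\ne j$.

**Lemma 8.** For every integer $k\ge2$ and $0<\gamma<1$, there is an integer $K=K(k,\gamma)\ge k$ such that the following holds for small $\theta$. Let $X$ be a nonempty row set and $B_1,\dots,B_K$ disjoint nonempty column sets. Suppose that for every $j$:

1. $(X',Z)$ has a $(\theta,\theta)$-hole whenever $\emptyset\ne X'\subseteq X$ and $Z\subseteq B_j$ with $|Z|\ge\theta^\gamma|B_j|$;
2. $(X,B_j)$ has no $(1/2,1/2)$-hole.

Then there are distinct indices $j_1,\dots,j_k$ and a comb with $X_i\subseteq X$, $Z_i\subseteq B_{j_i}$ and $|Z_i|\ge\theta^\gamma|B_{j_i}|$.

*Proof.* Discard all columns outside the blocks $B_j$. Give each block mass one by setting
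$$\mu(Z)=\sum_j\frac{|Z\cap B_j|}{|B_j|}.$$
Put $\lambda=\theta^{\gamma/(4k^2)}$. For small $\theta$, we have $\lambda/(4h^2)\ge\theta^\gamma$. So Lemma 7 gives an integer $D$, independent of $K$, such that

> $(**)$ $(X',Z)$ has a $(\lambda^D,\lambda)$-hole whenever $\emptyset\ne X'\subseteq X$, the set $Z$ lies in one block, and $\mu(Z)\ge\lambda$.

Put $r=\lceil4k^2\ln K\rceil$ and $E=Dkr+1$. Since $E=O(\log K)$, we can choose $K$ so that
$$K/(2E)\ge8k^4.$$
From now on $\theta$ is also small in terms of $K$.

Let $\Omega$ be the set of $k$-tuples of columns that lie in distinct blocks. It suffices to find a comb, with row sets in $X$, satisfying
$$\mu^k\big(\Omega\cap(Z_1\times\dots\times Z_k)\big)\ge\lambda^{3k^2}/4. \tag{1}$$
Indeed, some distinct $j_1,\dots,j_k$ then satisfy
$$\prod_i\mu(Z_i\cap B_{j_i})\ge\frac{\lambda^{3k^2}}{4K^k}\ge\lambda^{4k^2}=\theta^\gamma,$$
and every factor is at most one. Suppose for a contradiction that no comb satisfies (1).

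**Step 1: shrinking neighbourhoods.** Put $\rho=1/(4k^2)$. We claim that if $U\subseteq X$ and $\mu(N(U))\ge k^2$, then some $U'\subseteq U$ satisfies
$$|U'|\ge\lambda^{Dk}|U|,\qquad \mu(N(U'))\le(1-\rho)\mu(N(U)).$$

Let $Z=N(U)$, and let $\nu$ be the restriction of $\mu$ to $Z$, normalized to a probability measure. Then $\nu\le\mu$. Each block has $\nu$-measure at most $1/k^2$, so $\nu^k(\Omega)\ge1/2$.

For any nonempty $U'\subseteq U$, apply $(**)$ repeatedly within each $Z\cap B_j$. This gives disjoint cells of $\mu$-mass at least $\lambda^2$, each anticomplete to at least $\lambda^D|U'|$ rows of $U'$. They cover all of $Z$ except for mass at most $K\lambda\le\rho$. There are at most $K\lambda^{-2}\le\lambda^{-3}$ cells.

If the claim fails, then $W(U')=Z\setminus N(U')$ has $\nu$-measure at most $\rho$ whenever $|U'|\ge\lambda^{Dk}|U|$. Apply Lemma 6 to $U$, with the $k\times k$ identity matrix, $\alpha=\lambda^D$ and $M=\lambda^{-3}$. It gives a comb satisfying (1). This proves the claim.

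**Step 2: grouping rows into pieces.** By applying Step 1 at most $r$ times, we see that every nonempty $U\subseteq X$ contains a set of size at least $\lambda^{Dkr}|U|$ whose neighbourhood has mass less than $k^2$.

Remove such sets from $X$ until at least half of $X$ has been removed, and call them *pieces*. There are at most $2\lambda^{-Dkr}<\lambda^{-E}$ pieces.

Say that a column *sees* a piece if it has a neighbour in that piece. By hypothesis 2, the columns that see at least one piece have mass at least $K/2$. Sort them into $E$ classes, according to which interval $[\lambda^{-a},\lambda^{-a-1})$ contains the number of pieces they see. We obtain $\Delta\ge1$ and a set $Z$ with
$$\mu(Z)\ge K/(2E)\ge8k^4,$$
such that every column of $Z$ sees at least $\Delta$ and fewer than $\Delta/\lambda$ pieces.

**Step 3: sampling pieces.** Let $\nu\le\mu$ be the normalized restriction of $\mu$ to this set $Z$. Each block has $\nu$-measure at most $1/(8k^4)$. The neighbourhood of each piece has $\nu$-measure at most $1/(8k^2)$.

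Sample $v_1,\dots,v_k$ independently from $\nu$. They lie in distinct blocks with probability at least $3/4$. Call a piece *private to $v_i$* if $v_i$ sees it and no other $v_j$ does. Given $v_i$, the expected proportion of its pieces that are not private is at most $1/(8k)$. By Markov's inequality, this proportion exceeds $1/2$ with probability at most $1/(4k)$.

Hence, with probability at least $1/2$, the tuple lies in $\Omega$ and every $v_i$ has at least $\Delta/2$ private pieces. Call such tuples *separated*.

Put $p=\lambda/(2k^2\Delta)$. Independently give each piece one of the colours $1,\dots,k$, each with probability $p$, and otherwise leave it uncoloured. Let $X_i$ be the union of the pieces of colour $i$, and put
$$Z_i=N(X_i)\setminus\bigcup_{j\ne i}N(X_j).$$
These sets form a comb.

Fix a separated tuple. Its columns see fewer than $k\Delta/\lambda$ pieces in total. The tuple lies in $Z_1\times\dots\times Z_k$ if, for each $i$, one private piece of $v_i$ receives colour $i$, and all the other pieces seen by the tuple are uncoloured. Different choices of these private pieces give disjoint events. So the probability is at least
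$$\Big(\frac{p\Delta}{2}\Big)^k\Big(1-kp\cdot\frac{k\Delta}{\lambda}\Big)=\frac12\Big(\frac{\lambda}{4k^2}\Big)^k.$$
Some colouring therefore satisfies
$$\nu^k\big(\Omega\cap(Z_1\times\dots\times Z_k)\big)\ge\frac14\Big(\frac{\lambda}{4k^2}\Big)^k\ge\frac{\lambda^{3k^2}}4.$$
This gives (1), a contradiction. ∎

## 5. Proof of Theorem 1

Fix a $T$-free matrix with at least one zero. Call a pair $(X,Z)$ of nonempty sets *sparse* if at most half of its entries are ones. For each sparse pair, take the largest $x$ for which it has an $(x,x)$-hole. Let $\theta>0$ be the minimum of these numbers.

It suffices to bound $\theta$ below by a positive constant depending only on $T$. Indeed, Lemma 5 with $\eta=1/2$ gives a sparse pair with at least $(\varepsilon/2)^dm$ rows and $\varepsilon n/4$ columns. A $(\theta,\theta)$-hole in that pair then proves the theorem.

Suppose that $\theta$ is small, and let $(A_0,B_0)$ attain the minimum. Put $\delta=1/(2d+2)$. Apply Lemma 5 to $(A_0,B_0)$ with $\varepsilon=1/2$ and $\eta=\theta^\delta/2$, obtaining $(A,B)$. This pair has two properties.

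**(I)** If $X\subseteq A$ and $Z\subseteq B$ are nonempty, and either $|X|\ge\theta^\delta|A|$ or $|Z|\ge\theta^\delta|B|$, then $(X,Z)$ has a $(\theta,\theta)$-hole.

This holds because the degree bounds in Lemma 5 make $(X,Z)$ sparse.

**(II)** $(A,B)$ has no $(\theta^\delta,\theta^\delta)$-hole.

Such a hole would be a $(4^{-d}\theta^{1/2},\theta^\delta/8)$-hole in $(A_0,B_0)$. Both parameters exceed $\theta$ for small $\theta$, contrary to the choice of that pair.

For sets of rows or of columns, write $U<V$ if every element of $U$ precedes every element of $V$.

**Claim.** For each $1\le f\le t$ there is an integer $k_f\ge2$, depending only on $T$ and $f$, such that the following holds for small $\theta$. Let
$$A_1<\dots<A_{k_f}\quad\text{and}\quad B_1<\dots<B_{k_f}$$
be subsets of $A$ and $B$, each of relative size at least $\theta^{\delta2^{-f}}$. Then every matrix $F$ that is a tree on $f$ vertices occurs as a submatrix, with its vertices in distinct sets from these lists.

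*Proof.* For $f=1$, take $k_1=2$. Let $f\ge2$. Put $k=k_{f-1}$ and $\gamma=\delta2^{-f}/(k+1)$. Define
$$n_{k+1}=k,\qquad n_{i-1}=K(n_i,\gamma)\quad(i=k+1,\dots,1),$$
and let $k_f=\max(n_0,2k+1)$.

Let $w$ be a leaf of $F$. Properties (I) and (II) are symmetric, so we may assume that $w$ is a row.

Start with $n_0$ of the column blocks. For $i=1,\dots,k+1$, apply Lemma 8 to the row set $A_{2i-1}$ and the current $n_{i-1}$ column blocks. Replace those blocks by the $n_i$ column sets of the resulting comb.

Throughout this process, each column block has relative size in $B$ at least
$$\theta^{\delta2^{-f}+(k+1)\gamma}=\theta^{\delta2^{1-f}}\ge\theta^{\delta/2}.$$
Since $\gamma\le\delta/2$, property (I) supplies hypothesis 1 of Lemma 8. Since $\theta^{\delta/2}/2\ge\theta^\delta$, property (II) supplies hypothesis 2. So every application is valid.

We finish with column sets $C_1<\dots<C_k$. The comb property survives shrinking and discarding column sets. Thus, for every $i\le k+1$ and every $v\in C_j$, some row of $A_{2i-1}$ is adjacent to $v$ and anticomplete to all $C_{j'}$ with $j'\ne j$.

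By induction, $F-w$ occurs with its vertices in distinct sets among
$$A_2,A_4,\dots,A_{2k},\ C_1,\dots,C_k.$$
Let $v\in C_j$ represent the neighbour of $w$. Choose an odd-numbered row block in the position required for $w$ relative to the embedded rows. In it, choose a row adjacent to $v$ and anticomplete to the other sets $C_{j'}$. This extends the embedding to $F$ and proves the claim. ∎

Every vertex of $(A,B)$ is nonadjacent to at least half of the opposite side. So (II) implies $|A|,|B|>\theta^{-\delta}$. For small $\theta$, we can therefore divide each of $A$ and $B$ into $k_t$ intervals of relative size at least $1/(2k_t)\ge\theta^{\delta2^{-t}}$. The claim with $F=T$ now contradicts $T$-freeness.

We imposed only finitely many smallness conditions on $\theta$, each depending only on $T$. Hence $\theta$ is bounded below, and Theorem 1 follows. ∎

## 6. Proof of Theorem 3

Call a tournament *layered* if it has an integer-valued *level* function $\ell$ with the following properties.

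- **(L1)** Each level induces a transitive tournament.
- **(L2)** If $\ell(u)<\ell(v)<\ell(w)$, $v\to u$ and $w\to u$, then $w\to v$.
- **(L3)** There are no $u_1,u_2,u_3,v_1,v_2,v_3$ with $\ell(u_i)<\ell(v_j)$ for all $i,j$, such that $v_j\to u_i$ exactly when $i\ne j$.

Subtournaments of layered tournaments are layered. Theorem 3 therefore follows from the next two lemmas.

**Lemma 9.** For every $k\ge2$ there is a layered tournament $G$ with $|G|>1$ in which any two disjoint sets of size at least $2|G|/k$ have arcs between them in both directions.

*Proof.* We need a graph $\Gamma$ of girth greater than $6\cdot2^k$, on $m$ vertices, with the following property. Any two vertex sets of size at least $m/k$ contain a pair of vertices, one from each, at distance at most 1, and also such a pair at distance greater than $2^k$.

To obtain it, take the random graph on $n$ vertices with edge probability $(\ln n)^2/n$. With probability tending to one:

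- its maximum degree is at most $2(\ln n)^2$, by Chernoff's bound;
- it has at most $n/2$ cycles of length at most $6\cdot2^k$, since the expected number is polylogarithmic;
- any two disjoint sets of size at least $n/(2k)$ are joined by an edge, since the failure probability is at most $4^n\exp(-n(\ln n)^2/(4k^2))$.

Delete a vertex from each short cycle. Balls of radius $2^k$ have size $o(n)$, so the remaining graph has the required properties when $n$ is large.

Let $G$ have vertex set $\{1,\dots,k\}\times V(\Gamma)$, with $\ell(i,x)=i$. Make each level transitive. Following the distance rule of [9], for $i<j$ put
$$(j,y)\to(i,x)\quad\Longleftrightarrow\quad\operatorname{dist}_\Gamma(x,y)\le2^i.$$
Then (L1) holds. So does (L2), by the triangle inequality and $2^i+2^i\le2^j$.

If (L3) fails, there are vertices $x_i,y_i$ of $\Gamma$ and radii $r_i\le2^k$, for $i=1,2,3$, such that $\operatorname{dist}_\Gamma(x_i,y_j)\le r_i$ exactly when $i\ne j$. Choose shortest paths for these six pairs. Their union is connected and has at most $6\cdot2^k$ edges, so it is a tree $J$.

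Let $z$ be the median of $y_1,y_2,y_3$ in $J$. By symmetry, assume that $y_1$ is nearest to $z$ among the three. Since $z$ lies on the $y_2$–$y_3$ path, it lies on the $x_1$–$y_j$ path for some $j\in\{2,3\}$. Hence
$$\operatorname{dist}_\Gamma(x_1,y_1)\le\operatorname{dist}_J(x_1,z)+\operatorname{dist}_J(z,y_1)\le\operatorname{dist}_J(x_1,y_j)\le r_1,$$
a contradiction. So $G$ is layered.

Finally, let $|U|,|V|\ge2m=2|G|/k$. Then $U$ has at least $m/k$ vertices on some level, and $V$ has at least $m/k$ vertices on a different level. The choice of $\Gamma$ gives arcs in both directions between these subsets. ∎

We now define the excluded tournament. Let $F$ be the following tree on 13 vertices. Its root $a$ has two children of type $b$ and two of type $e$. Each vertex of type $b$ has two children of type $c$. Each vertex of type $e$ has two children of type $d$. Fix a linear order $\prec$ on $V(F)$ that lists the types in the order $a,b,c,d,e$.

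Let $S_n$ have vertices $x_i$, for $x\in V(F)$ and $1\le i\le n$. Order them first by $x$ and then by $i$. Its backedges are the pairs $x_iy_i$ with $xy\in E(F)$. They form $n$ disjoint copies of $F$, and hence a forest. Explicitly, for $x\prec y$,
$$y_j\to x_i\quad\Longleftrightarrow\quad xy\in E(F)\text{ and }i=j. \tag{2}$$

**Lemma 10.** For sufficiently large $n$, the tournament $S_n$ is not layered.

*Proof.* Suppose it has a level function $\ell$. Colour each pair $i<j$ by the outcomes of all comparisons among the 26 numbers $\ell(x_i),\ell(x_j)$, for $x\in V(F)$. By Ramsey's theorem, there are five indices all of whose pairs have the same colour. Rename them $0,1,2,3,4$, preserving their order. Each sequence $\ell(x_0),\dots,\ell(x_4)$ is constant or strictly monotone.

Write $x\ll y$ if $\ell(x_i)<\ell(y_j)$ for all $i,j\in\{1,2,3\}$. For distinct $x,y$, the sign of $\ell(y_j)-\ell(x_i)$ has one value for all $i<j$, and one value for all $i>j$. There are three cases.

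- *One of the signs is zero.* Then both sequences are constant and equal. Call $x,y$ *tied*.
- *The signs are equal and nonzero.* Then $x\ll y$ or $y\ll x$. The comparisons with $i=j$ follow because $\ell(x_i)$ lies between $\ell(x_{i-1})$ and $\ell(x_{i+1})$.
- *The signs are opposite.* Then either $\ell(x_i)<\ell(y_j)$ and $\ell(y_i)<\ell(x_j)$ for all $i<j$, or all these inequalities are reversed. Both sequences increase in the first case and decrease in the second. Call $x,y$ *interlaced*.

*No vertex of $F$ is interlaced with two others.* Suppose $x$ is interlaced with $y$ and $z$. All three sequences have the same direction. Rule (2) is invariant under reversing the indices, so for this argument we may assume that they increase. Then
$$\ell(y_0)<\ell(x_1)<\ell(z_2),\qquad \ell(z_0)<\ell(x_1)<\ell(y_2),$$
so $y,z$ are interlaced too. Rename the three vertices so that $x\prec y\prec z$. We have $\ell(z_1)<\ell(x_2)<\ell(y_3)$, while (2) gives $x_2\to z_1$, $y_3\to z_1$ and $x_2\to y_3$. This violates (L2).

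*If $xy\in E(F)$, $x\prec y$, and $x,y$ are not interlaced, then $x\ll y$.* They are not tied, by (L1) and the cycle $x_1\to x_2\to y_1\to x_1$. Also, $y\ll x$ would violate (L3), with $u_i=y_i$ and $v_j=x_j$.

By the first statement, of any two children of a vertex, at least one is not interlaced with it. So we can choose vertices $a\prec b\prec c\prec d\prec e$ of the corresponding types such that $ab,bc,ae,de$ are edges of $F$ whose ends are not interlaced. By the second statement,
$$a\ll b\ll c,\qquad a\ll e,\qquad d\ll e.$$

We have $b_1\to a_1$, $e_1\to a_1$ and $b_1\to e_1$. Therefore (L2) forces $\ell(e_1)\le\ell(b_1)$. It follows that
$$\ell(d_1)<\ell(b_1)<\ell(c_2).$$
But (2) gives $b_1\to d_1$, $c_2\to d_1$ and $b_1\to c_2$, contradicting (L2). ∎

Fix $n$ as in Lemma 10. Every tournament from Lemma 9 is $S_n$-free. Letting $k\to\infty$ shows that $S_n$ does not have the strong Erdős–Hajnal property. This proves Theorem 3. ∎
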